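\documentclass[11pt, a4paper]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Alb}{{\mathrm{Alb}}}
\newcommand{\vol}{{\mathrm{Vol}}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CE}{{\mathcal{E}}}
\newcommand{\CV}{{\mathcal{V}}}
\newcommand{\QQ}{{\mathbb{Q}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\numberwithin{equation}{section}
\begin{document}

\title[Relative Severi inequality via finite covers]{Relative Severi inequality via duality for finite covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality $K_{X/B}^n \ge 2n!\chi_f$ of Hu and Zhang, where $f: X \to B$ is a relatively minimal fibration of maximal Albanese dimension over a curve in characteristic zero and $n = \dim X \ge 2$. The proof cuts $X$ down to a finite cover of $B$, where the factor $2$ comes from duality. It needs no Clifford or Severi type inequality on the fibers, no Harder--Narasimhan filtration and no generic vanishing.
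\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A minimal $n$-fold $X$ of general type whose Albanese map is generically finite satisfies
$$
K_X^n \ge 2n!\,\chi(X, \omega_X).
$$
This is the absolute Severi inequality, due to Pardini \cite{Pardini} for $n=2$ and to Barja \cite{Barja_Severi} and Zhang \cite{Zhang} for all $n$. Its analogue for families over a curve was conjectured in \cite{Barja_Severi} and proved by Hu and Zhang \cite{Hu_Zhang}. The purpose of this paper is to prove that analogue by a direct induction which starts from finite morphisms of curves.

The ground field is algebraically closed of characteristic zero, and varieties are irreducible and projective.

\subsection{Fibrations of maximal Albanese dimension and $\chi_f$}

Let $X$ be a normal variety, $B$ a smooth curve, and $f: X \to B$ a fibration, that is, a surjective morphism with connected fibers. Write $F$ for a general fiber, and put
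$$
K_{X/B} = K_X - f^*K_B, \qquad \chi_f = \chi(X, \omega_X) - \chi(B, \omega_B)\chi(F, \omega_F).
$$

\begin{defi}
The fibration $f$ is \emph{of maximal Albanese dimension} if the image of $F$ in $\Alb(X)$ has dimension $\dim F$. It is \emph{relatively minimal} if $X$ has terminal singularities and $K_X$ is $f$-nef.
\end{defi}

\subsection{Main results}

The theorem to be proved is the following.

\begin{theorem}[Relative Severi inequality \cite{Hu_Zhang}] \label{main1}
If $f: X \to B$ is a relatively minimal fibration of maximal Albanese dimension and $n = \dim X \ge 2$, then
\begin{equation} \label{eq: main}
K_{X/B}^n \ge 2n!\,\chi_f.
\end{equation}
This is sharp for every $n$ and every $B$.
\end{theorem}

We deduce it from a slope inequality in which abelian varieties play no role. For a vector bundle $\CV$ on $B$, let $\deg_+\CV$ be the largest degree of a subsheaf of $\CV$, the zero subsheaf included. Thus $\deg_+ \CV \ge \max\{0, \deg \CV\}$.

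\begin{theorem} \label{main2}
Let $X$ be a smooth variety of dimension $n \ge 1$, and let $f: X \to B$ be a surjective morphism to a smooth curve, with a possibly disconnected general fiber $F$. Let $H$ and $L$ be divisors on $X$ such that $|H|$ is base point free and
\begin{equation} \label{eq: hypothesis}
H^{n-1}F > 0, \qquad \big(K_{X/B} + (n-1)H - L\big)H^{n-1} \ge 0.
\end{equation}
Then
$$
2n!\,\deg_+ f_*L \le \vol\big(L + (n-1)H\big).
$$
\end{theorem}

Because of the shift by $(n-1)H$, there is no error term to estimate, and the inductive step is the inequality $N^n + nN^{n-1}H \le (N+H)^n$ for nef divisors. The shift becomes negligible on the \'etale covers induced by multiplication on $\Alb(X)$, and this gives Theorem \ref{main1}.

The same argument recovers the following result of \cite{Hu_Zhang} on the equality case.

\begin{coro} \label{main3}
If equality holds in \eqref{eq: main} and $\chi_f > 0$, then $K_F^{n-1} = 2(n-1)!\,\chi(F, \omega_F)$.
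\end{coro}

The proof of this corollary is the only place where the absolute Severi inequality is used. We do not treat the larger constants obtained in \cite{Hu_Zhang} under additional hypotheses on the Albanese map.

\subsection{Related results}

We know of two earlier proofs of Theorem \ref{main1}. Hu and Zhang \cite{Hu_Zhang} apply Xiao's method \cite{Xiao} on \'etale covers of $X$, and bound the ranks in the Harder--Narasimhan filtration by the higher dimensional Clifford inequality of Yuan and Zhang \cite{Yuan_Zhang}. They recover $\chi_f$ from generic vanishing and a count of torsion points, and handle $B = \mathbb{P}^1$ by a base change. Barja \cite{Barja_Slope} gave a simpler and more general argument. He constructs a continuous version of Xiao's method and combines it with generic vanishing and the Clifford--Severi inequality on $F$. That inequality can be quoted from \cite{Barja_Severi}, or obtained by alternating between absolute and relative statements, with a limit over covers in each dimension.

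Both proofs transfer an inequality for linear systems on $F$ to the total space. Here we cut by horizontal divisors instead, so that every variety in the induction still dominates $B$. Neither the inequality on $F$ nor the transfer is then needed, and the genus of $B$ is irrelevant.

Several ideas are borrowed. The covering trick is Pardini's \cite{Pardini}. The invariant $\deg_+$ is used by Chen \cite{Chen} and Barja \cite{Barja_Slope}. Extracting a nef divisor from a nef subbundle of $f_*L$ is the first step of Xiao's method. Alternately subtracting a free divisor and discarding a fixed part is how $h^0$ is bounded in \cite{Zhang, Yuan_Zhang}, and \cite{BPS_Linear} has a continuous form of this procedure. Small rational twists by a polarization of $\Alb(X)$ appear in \cite{BPS_Linear, Jiang_Pareschi}. What we have not found in the literature is Theorem \ref{main2}, and its reduction to the case of a finite cover (Proposition \ref{prop: Clifford}).

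\subsection*{Notation and conventions}

We write $f_*L$ for $f_*\CO_X(L)$. The volume of a $\QQ$-Cartier divisor $D$ on an $n$-fold is $\vol(D) = \limsup n!\,h^0(mD)/m^n$, taken over sufficiently divisible $m$. It is a continuous function of the numerical class, it does not decrease when an effective divisor is added, and it equals $D^n$ for nef $D$ \cite[\S 2.2.C]{Lazarsfeld}. Pulling back by a generically finite surjective morphism multiplies it by the degree \cite[Proposition 2.9]{Kuronya}. Results quoted over $\mathbb{C}$ apply by the Lefschetz principle.

\section{A Clifford type inequality for finite covers}

In this section we prove the one-dimensional inequality that produces the factor $2$.

\subsection{The positive degree}

\begin{lemma} \label{lem: positive degree}
Let $\CV'$, $\CV$, $\CV''$ be vector bundles on a smooth curve.
\begin{itemize}
\item [(1)] If $0 \to \CV' \to \CV \to \CV''$ is exact, then $\deg_+\CV \le \deg_+\CV' + \deg_+\CV''$.
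\item [(2)] A subsheaf $\CE \subseteq \CV$ with $\deg \CE = \deg_+\CV$ is nef.
\end{itemize}
\end{lemma}

\begin{proof}
A subsheaf of $\CV$ is an extension of a subsheaf of $\CV''$ by a subsheaf of $\CV'$, which gives (1). In (2), no quotient of $\CE$ has negative degree, since its kernel would have larger degree than $\CE$. By Hartshorne's criterion \cite[Theorem 6.4.15]{Lazarsfeld}, a vector bundle on a curve with this property is nef.
\end{proof}

\subsection{The inequality}

\begin{prop} \label{prop: Clifford}
Let $f: C \to B$ be a finite morphism of smooth curves, and let $L$ be a divisor on $C$ with $0 \le \deg L \le \deg K_{C/B}$. Then
$$
\deg_+ f_*L \le \tfrac{1}{2} \deg L.
$$
\end{prop}

\begin{proof}
Put $d = \deg f$. We first recall a standard bound: if $M$ is any divisor on $C$ and $\CE \subseteq f_*M$ has rank $r$, then
\begin{equation} \label{eq: slope bound}
\deg \CE \le \frac{r}{d} \deg M.
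\end{equation}
Indeed, let $h: \widetilde{C} \to B$ be the Galois closure of $f$, and let $\tau_1, \ldots, \tau_d: \widetilde{C} \to C$ be the $d$ morphisms over $B$. The evaluation map $h^*f_*M \to \bigoplus_i \CO_{\widetilde{C}}(\tau_i^*M)$ is generically an isomorphism. Hence $h^*\CE$ injects into the sum of some $r$ of the summands. Each summand has degree $(\deg h/d)\deg M$, and \eqref{eq: slope bound} follows by taking determinants.

Now let $\CE \subseteq f_*L$ be a saturated subsheaf of rank $r$, and write
$$
\rho = r/d, \qquad \ell = \deg L, \qquad \kappa = \deg K_{C/B}.
$$
If $\rho \le \frac12$, then \eqref{eq: slope bound} gives $\deg \CE \le \rho\ell \le \ell/2$.

Suppose that $\rho \ge \frac12$. Duality for $f$ gives $(f_*L)^\vee \simeq f_*(K_{C/B} - L)$, and Riemann--Roch gives $\deg f_*L = \ell - \kappa/2$. So $(f_*L/\CE)^\vee$ is a subsheaf of $f_*(K_{C/B} - L)$ of rank $d-r$ and degree $\deg \CE - \ell + \kappa/2$. Applying \eqref{eq: slope bound} to it, we get
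$$
\deg \CE \le \ell - \frac{\kappa}{2} + (1-\rho)(\kappa - \ell) = \frac{\ell}{2} - \Big(\rho - \frac12\Big)(\kappa - \ell) \le \frac{\ell}{2}.
$$
This proves the proposition.
\end{proof}

\section{A slope inequality over curves}

In this section we prove Theorem \ref{main2} by induction on $n$.

\begin{proof}[Proof of Theorem \ref{main2}]
There is nothing to prove if $\deg_+ f_*L = 0$, so suppose that $\deg_+ f_*L > 0$.

\smallskip
\textbf{Step 1}: We may assume that $L$ is nef.

Choose $\CE \subseteq f_*L$ with $\deg \CE = \deg_+ f_*L$. The image of $f^*\CE \to \CO_X(L)$ is $\mathcal{I} \otimes \CO_X(L)$ for a nonzero ideal sheaf $\mathcal{I}$. Take a birational morphism $\sigma: X' \to X$ with $X'$ smooth and $\mathcal{I}\CO_{X'} = \CO_{X'}(-Z)$ for an effective divisor $Z$. Put
$$
f' = f \circ \sigma, \qquad H' = \sigma^*H, \qquad L' = \sigma^*L - Z.
$$
Then $\CO_{X'}(L')$ is a quotient of $f'^*\CE$, so $L'$ is nef by Lemma \ref{lem: positive degree} (2). Since $\CE \subseteq f'_*L' \subseteq f_*L$ and $Z$ is effective,
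$$
\deg_+ f'_*L' = \deg_+ f_*L, \qquad \vol\big(L' + (n-1)H'\big) \le \vol\big(L + (n-1)H\big).
$$
The conditions \eqref{eq: hypothesis} hold on $X'$ by the projection formula and $ZH'^{n-1} \ge 0$. We may therefore replace $(X, f, H, L)$ by $(X', f', H', L')$.

If $n = 1$, we now have $0 \le \deg L \le \deg K_{X/B}$, and the theorem is Proposition \ref{prop: Clifford}. From here on let $n \ge 2$.

\smallskip
\textbf{Step 2}: The estimate for $L - H$.

For fixed $n$ we use a second induction, over all quadruples $(X, f, H, L)$, on the integer $\delta = LH^{n-2}F$. As $H$ and $F$ are nef, the replacement in Step 1 does not increase $\delta$, and afterwards $\delta \ge 0$. In particular $\delta < 0$ forces $\deg_+ f_*L = 0$, which starts this induction.

Assume now that $L$ is nef, so that $N = L + (n-2)H$ is nef as well. The divisor $L - H$ satisfies \eqref{eq: hypothesis} because $H^n \ge 0$, and it has smaller $\delta$ because $H^{n-1}F > 0$. Hence
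\begin{equation} \label{eq: kernel}
2n!\,\deg_+ f_*(L-H) \le \vol(N) = N^n.
\end{equation}

\smallskip
\textbf{Step 3}: The estimate on a member of $|H|$.

Let $D \in |H|$ be general, with components $D_1, \ldots, D_s$. By Bertini's theorems, $D$ is smooth, and either $s = 1$ or the $D_j$ are general fibers of a morphism to a curve. In both cases each $D_j$ is numerically equivalent to $H/s$. Thus $H^{n-2}FD_j > 0$, and in particular $D_j$ dominates $B$. By adjunction,
$$
K_{D_j/B} + \big((n-2)H - L\big)|_{D_j} \sim \big(K_{X/B} + (n-1)H - L\big)|_{D_j}.
$$
So the restrictions of $f$, $H$ and $L$ to $D_j$ satisfy \eqref{eq: hypothesis} in dimension $n-1$. Applying the theorem to each $D_j$ and summing, we obtain
\begin{equation} \label{eq: restriction}
2(n-1)!\,\deg_+ f_*\CO_D(L) \le \sum_{j=1}^s \vol(N|_{D_j}) = N^{n-1}H.
\end{equation}

Finally, apply Lemma \ref{lem: positive degree} (1) to $0 \to f_*(L-H) \to f_*L \to f_*\CO_D(L)$. By \eqref{eq: kernel} and \eqref{eq: restriction}, and since $N$ and $H$ are nef,
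$$
2n!\,\deg_+ f_*L \le N^n + nN^{n-1}H \le (N+H)^n = \vol\big(L + (n-1)H\big).
$$
This completes both inductions.
\end{proof}

\section{A limit formula for $\chi_f$} \label{section: chi_f}

In this section $X$ is smooth of dimension $n \ge 2$, and $f: X \to B$ is a fibration of maximal Albanese dimension. Let $a: X \to A$ be the Albanese map, fix a symmetric very ample divisor $\Theta$ on $A$, and put $H = a^*\Theta$. The hypothesis on $f$ says that $H^{n-1}F > 0$.

For $m \ge 1$, let $X_m$ be a connected component of the fiber product of $a$ with the multiplication map $\mu_m: A \to A$. It comes with an \'etale morphism $\nu_m: X_m \to X$, whose degree we call $e_m$, and with a morphism $a_m: X_m \to A$ such that $\mu_m \circ a_m = a \circ \nu_m$. Put
$$
f_m = f \circ \nu_m, \qquad F_m = \nu_m^{-1}(F), \qquad H_m = a_m^*\Theta.
$$
The system $|H_m|$ is base point free. Since $\mu_m^*\Theta \sim m^2\Theta$, we have
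\begin{equation} \label{eq: cover}
K_{X_m/B} = \nu_m^*K_{X/B}, \qquad m^2H_m \sim \nu_m^*H, \qquad H_m^{n-1}F_m > 0.
\end{equation}

\begin{prop} \label{prop: limit}
Let $\CV_m = {f_m}_*(K_{X_m/B} + H_m)$. Then
$$
\lim_{m \to \infty} \frac{\rank \CV_m}{e_m} = \chi(F, \omega_F), \qquad \lim_{m \to \infty} \frac{\deg \CV_m}{e_m} = \chi_f.
$$
\end{prop}

\begin{proof}
The divisor $H_m$ is nef and $f_m$-big. The relative Kawamata--Viehweg vanishing theorem \cite[Theorem 1-2-3]{KMM} therefore gives $R^i{f_m}_*(K_{X_m} + H_m) = 0$ for $i > 0$. It follows that $\rank \CV_m = \chi(F_m, K_{F_m} + H_m|_{F_m})$ and
$$
\chi(X_m, K_{X_m} + H_m) = \chi(B, \CV_m \otimes \omega_B) = \deg \CV_m + \chi(B, \omega_B) \rank \CV_m.
$$
Since $\nu_m$ is \'etale, Hirzebruch--Riemann--Roch and \eqref{eq: cover} give
$$
\frac{\chi(X_m, K_{X_m} + H_m)}{e_m} = \int_X \exp\Big(K_X + \frac{H}{m^2}\Big)\, \mathrm{td}(X) \longrightarrow \chi(X, \omega_X).
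$$
The same computation for the \'etale cover $F_m \to F$, also of degree $e_m$, gives the first limit in the statement. The second one follows.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem \ref{main1}} \label{subsection: proof}

\textbf{Step 1}: The inequality on a smooth model.

In the setting of \S \ref{section: chi_f}, apply Theorem \ref{main2} to $f_m$, $H_m$ and $L = K_{X_m/B} + H_m$. The second condition in \eqref{eq: hypothesis} reads $(n-2)H_m^n \ge 0$, so it holds. Using \eqref{eq: cover}, we get
$$
2n!\,\deg \CV_m \le \vol(K_{X_m/B} + nH_m) = e_m \vol\Big(K_{X/B} + \frac{n}{m^2}H\Big).
$$
Divide by $e_m$ and let $m \to \infty$. By Proposition \ref{prop: limit},
\begin{equation} \label{eq: smooth}
\vol(K_{X/B}) \ge 2n!\,\chi_f.
\end{equation}

\smallskip
\textbf{Step 2}: Passage to the relatively minimal model.

Now let $f$ be as in Theorem \ref{main1}, and let $\pi: Y \to X$ be a resolution. The fibration $f \circ \pi$ is of maximal Albanese dimension. Both $X$ and $F$ have terminal, hence rational, singularities \cite[Theorem 5.22]{Kollar_Mori}, so $\chi_{f \circ \pi} = \chi_f$. The divisor $K_{Y/B} - \pi^*K_{X/B}$ is effective and exceptional, so $\vol(K_{Y/B}) = \vol(K_{X/B})$. Thus \eqref{eq: smooth} holds for $f$ too.

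It remains to use the known fact that $K_{X/B}$ is nef, which gives $\vol(K_{X/B}) = K_{X/B}^n$ and hence \eqref{eq: main}. We recall the reason. By weak positivity over a curve \cite[Theorem 1.1]{Fujino}, the bundle $f_*\big(l(K_{X/B} + \Delta)\big)$ is nef whenever $(X, \Delta)$ is log canonical, $l>0$ and $l(K_X + \Delta)$ is Cartier. Take for $\Delta$ a small positive rational multiple of a general very ample divisor. Then $K_{X/B} + \Delta$ is $f$-ample. For large and divisible $l$, the line bundle $\CO_X\big(l(K_{X/B} + \Delta)\big)$ is thus a quotient of the pull-back of a nef bundle, and so it is nef. Letting $\Delta \to 0$ shows that $K_{X/B}$ is nef. \qed

\subsection{An example}

Sharpness is shown by the following example from \cite{Hu_Zhang}. Let $A$ be an abelian variety of dimension $n-1$. Take very ample line bundles $M_1$ on $B$ and $M_2$ on $A$, and put $M = M_1 \boxtimes M_2$ and $c = M_2^{n-1}/(n-1)!$. Let $p: X \to B \times A$ be the double cover defined by a smooth member of $|2M|$. Then $K_{X/B} = p^*M$, and $X \to B$ is relatively minimal of maximal Albanese dimension. From $p_*\omega_X = \omega_{B \times A} \oplus (\omega_{B \times A} \otimes M)$ we find
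$$
\chi(X, \omega_X) = c\,\big(\chi(B, \omega_B) + \deg M_1\big), \qquad \chi(F, \omega_F) = c.
$$
Hence $\chi_f = c \deg M_1 > 0$ and $K_{X/B}^n = 2n\,(\deg M_1)\, M_2^{n-1} = 2n!\,\chi_f$.

\subsection{Proof of Corollary \ref{main3}}

We claim that, in the setting of \S \ref{section: chi_f}, every integer $l \ge 1$ satisfies
\begin{equation} \label{eq: twisted}
\vol\Big(K_{X/B} - \frac{1}{l}F\Big) \ge 2n!\,\Big(\chi_f - \frac{1}{l}\chi(F, \omega_F)\Big).
\end{equation}
For $l = 1$, repeat Step 1 of \S \ref{subsection: proof} with $L = K_{X_m/B} + H_m - F_m$, whose direct image has degree $\deg \CV_m - \rank \CV_m$.

For $l > 1$, take $l$ general points of $B$ and a line bundle $\eta$ of degree one whose $l$-th power is their sum. Let $B' \to B$ be the associated cyclic cover of degree $l$, and put $X' = X \times_B B'$, with projections $\tau: X' \to X$ and $f': X' \to B'$. Then $X'$ is smooth, $f'$ is of maximal Albanese dimension, $K_{X'/B'} = \tau^*K_{X/B}$, and a fiber of $f'$ is numerically $\frac1l\tau^*F$. From $\tau_*\omega_{X'} = \bigoplus_{j=0}^{l-1} \omega_X \otimes f^*\eta^{j}$ and the same formula for $B' \to B$, we get $\chi_{f'} = l\chi_f$. So the case $l=1$ for $f'$ gives \eqref{eq: twisted}.

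As in Step 2 of \S \ref{subsection: proof}, the inequality \eqref{eq: twisted} passes to relatively minimal $f$. Suppose now that $K_{X/B}^n = 2n!\chi_f > 0$, so that $K_{X/B}$ is nef and big. At a nef and big class $\alpha$, the volume has derivative $n\alpha^{n-1}\gamma$ in any direction $\gamma$ \cite[Theorem A]{BFJ}. The left hand side of \eqref{eq: twisted} is therefore $K_{X/B}^n - \frac{n}{l}K_F^{n-1} + o(1/l)$, and letting $l \to \infty$ yields
$$
K_F^{n-1} \le 2(n-1)!\,\chi(F, \omega_F).
$$
The fiber $F$ is minimal, of general type and of maximal Albanese dimension, so the absolute Severi inequality gives the opposite bound. \qed

\medskip

Hu and Zhang also show that in the equality case the image of $F$ in $\Alb(X)$ is a translate of an abelian subvariety of dimension $n-1$. As they point out, for $n \ge 3$ this follows from Corollary \ref{main3}, because the Severi equality for $F$ forces $h^1(F, \CO_F) = n-1$ \cite[Corollary 1.3]{BPS_Equality}. For $n = 2$ it is \cite[Theorem 3]{Xiao}.

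\begin{thebibliography}{99}

\bibitem{Barja_Severi} M. \'A. Barja, \emph{Generalized Clifford--Severi inequality and the volume of irregular varieties}, Duke Math. J. \textbf{164} (2015), 541--568.

\bibitem{Barja_Slope} M. \'A. Barja, \emph{Slope inequalities for higher dimensional irregular fibrations}, arXiv:2012.06889.

\bibitem{BPS_Equality} M. \'A. Barja, R. Pardini and L. Stoppino, \emph{Higher dimensional Clifford--Severi equalities}, Commun. Contemp. Math. \textbf{22} (2020); arXiv:1806.03005.

\bibitem{BPS_Linear} M. \'A. Barja, R. Pardini and L. Stoppino, \emph{Linear systems on irregular varieties}, J. Inst. Math. Jussieu \textbf{19} (2020); arXiv:1606.03290.

\bibitem{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Differentiability of volumes of divisors and a problem of Teissier}, J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem{Chen} H. Chen, \emph{Majorations explicites des fonctions de Hilbert--Samuel g\'eom\'etrique et arithm\'etique}, Math. Z. \textbf{279} (2015); arXiv:1401.7632.

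\bibitem{Fujino} O. Fujino, \emph{Notes on the weak positivity theorems}, Algebraic varieties and automorphism groups, Adv. Stud. Pure Math., vol. 75, 2017; arXiv:1406.1834.

\bibitem{Hu_Zhang} Y. Hu and T. Zhang, \emph{Relative Severi inequality for fibrations of maximal Albanese dimension over curves}, arXiv:1905.08404.

\bibitem{Jiang_Pareschi} Z. Jiang and G. Pareschi, \emph{Cohomological rank functions on abelian varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 815--846.

\bibitem{KMM} Y. Kawamata, K. Matsuda and K. Matsuki, \emph{Introduction to the minimal model problem}, Algebraic geometry, Sendai, 1985, Adv. Stud. Pure Math., vol. 10, 1987, pp. 283--360.

\bibitem{Kollar_Mori} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem{Kuronya} A. K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. \textbf{128} (2006), 1475--1519.

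\bibitem{Lazarsfeld} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{Pardini} R. Pardini, \emph{The Severi inequality $K^2 \ge 4\chi$ for surfaces of maximal Albanese dimension}, Invent. Math. \textbf{159} (2005), 669--672.

\bibitem{Xiao} G. Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann. \textbf{276} (1987), 449--466.

\bibitem{Yuan_Zhang} X. Yuan and T. Zhang, \emph{Effective bounds of linear series on algebraic varieties and arithmetic varieties}, J. Reine Angew. Math. \textbf{736} (2018); arXiv:1401.5772.

\bibitem{Zhang} T. Zhang, \emph{Severi inequality for varieties of maximal Albanese dimension}, Math. Ann. \textbf{359} (2014); arXiv:1303.4043.

\end{thebibliography}

\end{document}
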